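# DESCENT OF GERBES AND K₂-TORSORS TO REDUCTIVE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brylinski attached to a bilinear form $b$ a holomorphic gerbe on the Grothendieck manifold of a complex reductive group $G$. He asserted that it descends to $G$ when $b$ is Weyl invariant and even on coroots. We find the necessary and sufficient condition, and show that his statement fails for $PGL(2)$. The descent is in fact algebraic. It holds for $K_2$-torsors over every field, and follows from a classification of the $K_2$-torsors on $G$ which are equivariant under a connected reductive group acting by inner automorphisms.

Over $\mathbb C$ we also count the descended gerbes, give gerbe data in closed form, and construct the holomorphic $1$-connection which Brylinski conjectured. The Appendix treats non-split groups.

## 0. Introduction

Conjugation equivariant gerbes on a Lie group occur in the Wess–Zumino–Witten model, in the theory of group valued moment maps and in twisted K-theory. On a complex reductive group $G$ one wants them to be holomorphic, and Brylinski [Br1] proposed to obtain them from the Grothendieck manifold $q:\tilde G\to G$.

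Let $H\to G$ be a homomorphism of reductive groups which is an isomorphism modulo centers, and let $S$, $T$ be corresponding maximal tori. An integral bilinear form $b$ on $X_*(S)\times X_*(T)$ defines, by a cup product, an $H$-equivariant holomorphic gerbe $\tilde{\mathcal C}_b$ with $0$-connection on $\tilde G$. Theorem 2 of [Br1] states that $\tilde{\mathcal C}_b$ descends to $G$ if $b$ is invariant under the Weyl group $W$ and

$$b(\check\alpha,\check\alpha)\ \text{ is even for every coroot }\check\alpha.\tag{EV}$$

That paper leaves the $1$-connection as a conjecture, and asks for explicit gerbe data on $G$.

We prove (Theorem 3) that $\tilde{\mathcal C}_b$ descends **if and only if** $b$ is $W$-invariant and

$$b(n\lambda,\lambda)\ \text{ is even whenever }\lambda\in X_*(T),\ n\in\mathbb Z,\ \text{and } n\lambda\text{ is in the coroot lattice}.\tag{EV$^+$}$$

The two conditions agree for $H=G$. They do not agree in general, and the theorem of [Br1] is false as stated for $H=SL(2)$, $G=PGL(2)$. When descent is possible, there are exactly $|\mathrm{Tors}\,\pi_1H|\cdot|\mathrm{Tors}\wedge^2\pi_1G|$ descended equivariant gerbes.

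The main point is that the result has an algebraic source. The gerbe $\tilde{\mathcal C}_b$ is the regulator of a $K_2$-torsor, and the same criterion governs the descent of this torsor over any field (Theorem 2). This rests on a statement with no hypothesis on the homomorphism $H\to G_{ad}$: an equivariant structure on a $K_2$-torsor over $G$ is the same thing as a bilinear form with prescribed values on coroots (Theorem 1). Theorem 4 proves the conjecture on the $1$-connection, with a corrected numerical constant, and Proposition 3 gives the gerbe data. Theorem 5 settles the descent for all connected reductive groups, split or not.

For compact simple groups the topological side of the problem is well understood. Meinrenken [Me] constructed the basic equivariant gerbe in the simply connected case; see [N-Q] for a recent construction. The parity condition for the other simple groups was found by Toledano Laredo [To] and by Gawędzki and Reis [G-R]. The condition for equivariance is due to Gawędzki, Suszek and Waldorf [G-S-W] and to Krepski [Kr]. For simple groups our two criteria reduce to theirs. Becker, Murray and Stevenson [B-M-S] compare the basic gerbe of $SU(n)$ with a cup product gerbe, and Upmeier [Up] studies multiplicative holomorphic gerbes.

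On the algebraic side, Brylinski and Deligne [B-D] classified the central extensions of $G$ by $K_2$, which give equivariant torsors by conjugation (see also [Sa]). Those torsors have $b$ symmetric and even on all of $X_*(T)$, so they miss many of the levels obtained here. We use the results of [B-D] on tori and simply connected groups, as well as their idea of reducing a reductive group to these two cases. Proposition 2 is a reworking of computations of $K$-cohomology in [B-D] and [E-K-L-V].

Sections 1 and 2 set up the problem and give the counterexample. Section 3 constructs torsors on $G$, and §4 makes them equivariant. Sections 5 and 6 concern holomorphic gerbes, and §7 gives examples.

## 1. K₂-torsors versus gerbes

Let $k$ be a field. Varieties are smooth and geometrically irreducible. Reductive groups are connected and, outside the Appendix, split.

A *torsor* is a Zariski torsor under the sheaf $\mathcal K_2$, which we write additively. We write formulas with points valued in smooth varieties, and $\mathcal P_g$ is the pull-back of $\mathcal P$ along the point $g$. A torsor on a group is *pointed* if a section over $1$ has been chosen; pointed sections and isomorphisms are those which respect this choice. For tori $S,T$ and $b=\sum\chi_j\otimes\zeta_j\in X^*(S)\otimes X^*(T)$, put

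$$\{s,t\}_b=\sum\{\chi_j(s),\zeta_j(t)\}.$$

We use the following known facts [B-D, §§3–4].

**(K1)** The groups $H^i(V,\mathcal K_2)$ do not change when $V$ is multiplied by an affine space. A section of $\mathcal K_2$ is determined by its restriction to any non-empty open set. For a torus $T$ with coordinates $t_i$ we have $H^1(T,\mathcal K_2)=0$, and every pointed section of $\mathcal K_2$ is uniquely of the form
$$\sum_i\{t_i,\epsilon_i\}+\sum_{i<j}n_{ij}\{t_i,t_j\},\qquad \epsilon_i\in k^*,\ n_{ij}\in\mathbb Z.$$

**(K2)** Let $G_{sc}$ be semisimple and simply connected, with maximal torus $T_{sc}$, and put $Y=X_*(T_{sc})$. For every variety $V$,
$$H^0(G_{sc}\times V,\mathcal K_2)=H^0(V,\mathcal K_2),\qquad H^1(G_{sc}\times V,\mathcal K_2)=H^1(G_{sc},\mathcal K_2)\oplus H^1(V,\mathcal K_2).$$
A pointed torsor on $G_{sc}$ is in a unique way a central extension of $G_{sc}$ by $\mathcal K_2$. These extensions $E_Q$ are classified by the $W$-invariant quadratic forms $Q:Y\to\mathbb Z$. Over $T_{sc}$, the extension $E_Q$ has a cocycle $\{u,v\}_{c}$ with $c(y,y)=Q(y)$.

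The product formulas in (K2) follow from the case where $V$ is the spectrum of a field, by filtering the Gersten complex by codimension in $V$.

**Lemma 1.** *(a) A section of $\mathcal K_2$ on a product of tori $T_1\times T_2\times T_3$ which vanishes for $t_1=1$ and for $t_2=1$ equals $\{t_1,t_2\}_b$ for a unique $b$.*

*(b) A pointed section $a$ on a torus $T$ satisfies $a(tt')-a(t)-a(t')=\{t,t'\}_A$ for an alternating form $A$ on $X_*(T)$. Every $A$ occurs, and the sections with $A=0$ form the group $\mathrm{Hom}(X_*(T),k^*)$.*

*(c) A section of $\mathcal K_2$ on a reductive group is determined by its restriction to a maximal torus.*

**Proof.** Parts (a) and (b) can be read off from the basis in (K1). For (c), restrict to the big cell and apply (K1). ∎

In particular, two cocycles $\{u,v\}_c$ and $\{u,v\}_{c'}$ define isomorphic extensions of a torus exactly when $c-c'$ is alternating.

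If a reductive group $H$ acts on $V$, an *$H$-structure* on a torsor $\mathcal P$ is an isomorphism $h_*:\mathcal P_v\to\mathcal P_{h\cdot v}$ over $H\times V$ with $(hh')_*=h_*h'_*$. Equivariant torsors are classified by $H^1(H^\bullet\times V,\mathcal K_2)$.

Now let $k=\mathbb C$. To units $u,v$ Deligne [De] attaches a holomorphic line bundle with connection $(u,v)$, of curvature $(2\pi i)^{-1}d\log u\wedge d\log v$. Let $\epsilon$ be the map from the classical to the Zariski topology. Then $\{u,v\}\mapsto(u,v)$ defines a map $\mathcal K_2\to R^1\epsilon_*(\mathcal O^*\to\Omega^1)$; see [Br2].

The sheaf $R^0\epsilon_*(\mathcal O^*\to\Omega^1)$ is the constant sheaf $\mathbb C^*$. It has no higher Zariski cohomology on $H^\bullet\times V$, whose terms are irreducible. So the Leray spectral sequence gives a functorial *regulator*

$$r:H^1(H^\bullet\times V,\mathcal K_2)\longrightarrow H^2(H^\bullet\times V^{an},\mathcal O^*\to\Omega^1).$$

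Thus an equivariant torsor gives an equivariant holomorphic gerbe with $0$-connection. If $\tau_i$ are local sections of the torsor, the gerbe data are the line bundles with connection $\Lambda_{ij}$ attached to $\tau_j-\tau_i$.

A *curving* of $\mathcal P$ is a map of sheaves $F:\mathcal P\to\Omega^2$ with $F(\sigma+a)=F(\sigma)+d\log a$, where $d\log\{u,v\}=d\log u\wedge d\log v$. The forms $(2\pi i)^{-1}F(\tau_i)$ are then a holomorphic $1$-connection on $r(\mathcal P)$, with $3$-curvature $(2\pi i)^{-1}dF$. It is equivariant in the sense of [Br1, Appendix] if $F$ is invariant under $H(\mathbb C)$.

## 2. The Grothendieck manifold

Let $G$ be reductive, with Borel subgroup $B=TU$. Let $G_{sc}$ be the simply connected cover of its derived group and $G_{ad}$ its adjoint group. The coroot lattice $Y$ is a subgroup of $X_*(T)$, with quotient $\pi_1G$.

Let a reductive group $H$ act on $G$ through a homomorphism $f:H\to G_{ad}$. We choose the maximal torus $S$ of $H$, and $T$, so that $f(S)\subset T_{ad}$. We write $Y_H$ for the coroot lattice of $H$. We call $f$ *full* if it induces an isomorphism $H_{ad}\simeq G_{ad}$; this covers the situation of [Br1]. In that case $Y_H=Y$, and $W$ acts on $X_*(S)$.

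An $H$-structure on a torsor $\mathcal P$ over $G$ is *normalized* if $H$ acts trivially on $\mathcal P_1$. By Lemma 1(a), $s\in S$ then acts on $\mathcal P_t$, for $t\in T$, by adding $\{s,t\}_b$. We call $b$ the *level*. If $f$ is full, conjugation by rational points of the normalizer of $S$ shows that the level is $W$-invariant. Applying the reflection $s_\alpha$, we see that every $W$-invariant form satisfies

$$2b(\check\alpha,\lambda)=b(\check\alpha,\check\alpha)\,\alpha(\lambda),\qquad 2b(\mu,\check\alpha)=b(\check\alpha,\check\alpha)\,\alpha(\mu).\tag{1}$$

For the rest of this section $f$ is full. Let $B_H\supset S$ be the Borel subgroup corresponding to $B$, and put $X=H/B_H$. The Grothendieck manifold is $\tilde G=H\times^{B_H}B$. It has maps $q(x,p)=x\cdot p$ to $G$ and $\kappa(x,p)=\bar p$ to $T$, where a bar denotes projection to the torus.

Since $H\to X$ is Zariski locally trivial, $H$-equivariant torsors on $\tilde G$ are the same as $B_H$-equivariant torsors on $B$. Let $\tilde{\mathcal P}_b$ correspond to the trivial torsor on $B$, with $\gamma\in B_H$ acting by addition of $\{\bar\gamma,\bar p\}_b$. Local sections $x_i$ of $H\to X$, with $x_j=x_i\gamma_{ij}$, give local sections $\tau_i$ of $\tilde{\mathcal P}_b$ with

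$$\tau_j-\tau_i=\{\bar\gamma_{ij},\kappa\}_b .$$

The functions $\chi(\bar\gamma_{ij})$ are transition functions for the homogeneous line bundle $L(\chi)$ on $X$. So over $\mathbb C$ the gerbe $r(\tilde{\mathcal P}_b)$ is $\tilde{\mathcal C}_b$, in its presentation by Deligne bundles [Br1, §3].

**Lemma 2.** *An equivariant torsor $\mathcal P$ on $G$ satisfies $q^*\mathcal P\simeq\tilde{\mathcal P}_b$ if and only if it is normalized of level $b$. The isomorphisms then correspond to the sections $\tau$ of $\mathcal P$ over $T$.*

**Proof.** Suppose $\mathcal P$ is normalized of level $b$. By (K1), sections $\tau$ exist and extend uniquely to $B$. The section $\gamma_*\tau(p)-\tau(\gamma\cdot p)$ of $\mathcal K_2$ on $B_H\times B$ is determined by its restriction to $S\times T$, so it equals $\{\bar\gamma,\bar p\}_b$. Hence every $\tau$ gives an isomorphism, and every isomorphism arises in this way.

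Conversely, suppose $q^*\mathcal P\simeq\tilde{\mathcal P}_b$. Then $S$ acts on $\mathcal P|_T$ by $\{s,t\}_b$. So $S$ acts trivially on $\mathcal P_1$, and so does $H$ by Lemma 1(c). ∎

Here is the counterexample. Take $H=SL(2,\mathbb C)$, $G=PGL(2,\mathbb C)$ and $b=\chi\otimes\alpha$, where $\chi$ is the fundamental weight and $\alpha$ the positive root. This form is $W$-invariant and $b(\check\alpha,\check\alpha)=2$, so (EV) holds. The space $\tilde G$ has the homotopy type of $S^2\times S^1$, and the class $c_1(L(\chi))\cup[\alpha]$ of $\tilde{\mathcal C}_b$ generates $H^3(\tilde G,\mathbb Z)$.

Up to homotopy, $q$ is the map $S^2\times S^1\to SO(3)$ which sends an axis and an angle to the corresponding rotation. This map has degree $\pm2$. So $\tilde{\mathcal C}_b$ is not a pull-back from $G$, even topologically. The argument of [Br1, §3] treats the isomorphisms $w^*L(\chi)\simeq L(w^{-1}\chi)$ as canonical, whereas they depend on a lifting of $w$ to the normalizer of $S$.

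## 3. Construction of torsors over G

Let $\mathcal P$ be a pointed torsor on $G$. Its pull-back to $G_{sc}$ is an extension $E=E_Q$, and we call $Q$ the *quadratic form* of $\mathcal P$. Put

$$b_Q(y,y')=Q(y+y')-Q(y)-Q(y').$$

Extend $b_Q$ with rational values to $X_*(T_{ad})$, and evaluate it on elements of $X_*(S)$ and $X_*(T)$ through their images there. By (1) we have $b_Q(\check\alpha,\lambda)=Q(\check\alpha)\alpha(\lambda)\in\mathbb Z$.

By (K2), the sum of the torsors $E_x$ and $\mathcal P_g$ on $G_{sc}\times G$ is isomorphic to $\mathcal P_{xg}$. Exactly one isomorphism is the identity for $x=1$. By the same uniqueness, it defines a left action of $E$ on $\mathcal P$ which commutes with all isomorphisms of pointed torsors. There is likewise a right action, which commutes with the left one. Let $E_T$ be the restriction of $E$ to $T_{sc}$.

**Proposition 1.** *Restriction to $T$ is an equivalence from pointed torsors on $G$ with quadratic form $Q$ to pointed torsors on $T$ with an action of $E_T$ covering the translations by $T_{sc}$. If $Q=0$, the sections of $\mathcal P$ over $G$ correspond to its $T_{sc}$-invariant sections over $T$.*

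**Proof.** The map $(x,t)\mapsto xt$ makes $G_{sc}\times T$ a principal $T_{sc}$-bundle over $G$, which is Zariski locally trivial by Hilbert's Theorem 90. So a torsor $\mathcal D$ on $T$ with an action of $E_T$ gives a torsor $E\times^{E_T}\mathcal D$ on $G$. This torsor restricts to $\mathcal D$ on $T$ and pulls back to $E$ on $G_{sc}$. For $\mathcal D=\mathcal P|_T$, the left action identifies it with $\mathcal P$.

If $Q=0$, then $E$ is split and $G_{sc}$ acts on $\mathcal P$. All global sections are invariant by (K2), and invariant sections correspond to $T_{sc}$-invariant sections over $T$. ∎

Let $C_Q$ be the set of bilinear forms $c:Y\times X_*(T)\to\mathbb Z$ such that $c(y,y)=Q(y)$ for $y\in Y$. Let $\mathrm{Alt}$ be the group of restrictions to $Y\times X_*(T)$ of integral alternating forms on $X_*(T)$.

**Proposition 2.** *(a) Let $\mathcal P$ be a pointed torsor with quadratic form $Q$, and $\tau$ a pointed section over $T$. There are a unique $c\in C_Q$ and a unique pointed section $u\mapsto\hat u$ of $E_T$ such that*

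$$\hat u\,\tau(t)=\tau(ut)+\{u,t\}_c,\qquad \hat u\,\hat v=\widehat{uv}+\{u,v\}_c.\tag{2}$$

*Every $c\in C_Q$ occurs. The isomorphism classes of pairs $(\mathcal P,\tau)$ with given $c$ form a principal homogeneous space under $\mathrm{Hom}(Y,k^*)$.*

*(b) There is an exact sequence*
$$0\to\mathrm{Ext}(\pi_1G,k^*)\to H^1(G,\mathcal K_2)\to\Big(\bigcup_QC_Q\Big)\big/\mathrm{Alt}\to0,$$
*and $C_0/\mathrm{Alt}=\mathrm{Ext}(\wedge^2\pi_1G,\mathbb Z)$.*

**Proof.** (a) Define $\hat u$ by $\hat u\,\tau(1)=\tau(u)$. Then $\hat u\,\tau(t)-\tau(ut)$ vanishes for $u=1$ and for $t=1$, so it equals $\{u,t\}_c$ by Lemma 1(a). Applying $\hat u\hat v$ to $\tau(1)$ gives the second formula. Hence $c\in C_Q$, by (K2) and Lemma 1(b).

Conversely, let $c\in C_Q$. The sections of $E_T$ with cocycle $\{u,v\}_c$ form a principal homogeneous space under $\mathrm{Hom}(Y,k^*)$. For each of them the first formula defines an action on the trivial torsor, since the symbol is bimultiplicative. Now apply Proposition 1.

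(b) Replacing $\tau$ by $\tau+a$, with $a$ and $A$ as in Lemma 1(b), changes $\hat u$ to $\hat u+a(u)$ and $c$ to $c-A$. This gives the surjection.

If $A$ vanishes on $Y\times X_*(T)$, then $a$ is the sum of a homomorphism and of symbols of characters of $G$. These symbols vanish on $T_{sc}$. So the kernel is the cokernel of $\mathrm{Hom}(X_*(T),k^*)\to\mathrm{Hom}(Y,k^*)$, which is $\mathrm{Ext}(\pi_1G,k^*)$.

Finally, let $I$ be the image of $Y\otimes X_*(T)$ in $\wedge^2X_*(T)$. The kernel of $Y\otimes X_*(T)\to I$ is spanned rationally by the tensors $y\otimes y$, so $C_0=\mathrm{Hom}(I,\mathbb Z)$. Since $\wedge^2X_*(T)/I=\wedge^2\pi_1G$, the last assertion follows. ∎

We write $N$ for the group of classes of torsors with $Q=0$. It is an extension of $\mathrm{Ext}(\wedge^2\pi_1G,\mathbb Z)$ by $\mathrm{Ext}(\pi_1G,k^*)$.

**Lemma 3.** *The set $C_Q$ is non-empty if and only if $b_Q$ satisfies* (EV$^+$).

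**Proof.** Let $c\in C_Q$ and $n\lambda\in Y$, with $n\ne0$. Then $b_Q(n\lambda,\lambda)=2Q(n\lambda)/n=2c(n\lambda,\lambda)$ is even.

Conversely, choose a basis $(e_i)$ of $X_*(T)$ such that $d_1e_1,\dots,d_le_l$ is a basis of $Y$. Put
$$c(d_ie_i,e_i)=\tfrac12b_Q(d_ie_i,e_i),\qquad c(d_ie_i,e_j)=b_Q(d_ie_i,e_j)\quad(i<j\le l),$$
and let the other values be $0$. This form is integral and $c(y,y)=Q(y)$. ∎

## 4. Descent to G: the algebraic case

**Theorem 1.** *Let $f:H\to G_{ad}$ be any homomorphism, and let $\mathcal P$ be a pointed torsor on $G$ with quadratic form $Q$. The level is a bijection from the set of normalized $H$-structures on $\mathcal P$ to the set of integral bilinear forms $b$ on $X_*(S)\times X_*(T)$ such that*

$$b(\mu,\lambda)=b_Q(\mu,\lambda)\quad\text{whenever }\mu\in Y_H\text{ or }\lambda\in Y.\tag{3}$$

**Proof.** Consider the torsor $\Theta_{h,g}=\mathrm{Isom}(\mathcal P_g,\mathcal P_{h\cdot g})$ on the reductive group $H\times G$. It has an identity section $e$ over $H\times1$, over $1\times G$ and over $S\times T$. Call a global section *admissible* if it equals $e$ on the first two. By Lemma 1(c), it suffices to check this on $S\times1$ and $1\times T$.

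*Step 1: the admissible sections are the normalized $H$-structures.* For an admissible section, $(hh')_*-h_*h'_*$ is a section of $\mathcal K_2$ on $H\times H\times G$. It vanishes as soon as one of the three variables is $1$. By Lemma 1(a) it vanishes on $S\times S\times T$, and by Lemma 1(c) it vanishes everywhere.

*Step 2: reduction to two forms.* The torsor $\Theta$ is trivial on both axes, so its quadratic form is zero by (K2). Hence $H_{sc}\times G_{sc}$ acts on it, covering left translations. By Proposition 1 and Lemma 1(a), the admissible sections correspond to the forms $b$ for which $e+\{s,t\}_b$ is invariant under $S_{sc}\times T_{sc}$.

For $u\in S_{sc}$, the section $u\,e(s,t)-e(us,t)$ of $\mathcal K_2$ vanishes for $u=1$. It also vanishes for $t=1$, because $e$ extends to $H\times1$, where all sections are $H_{sc}$-invariant. Lemma 1(a), and the same argument for $v\in T_{sc}$, give
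$$u\,e(s,t)=e(us,t)+\{u,t\}_{b_1},\qquad v\,e(s,t)=e(s,vt)+\{s,v\}_{b_2}.$$
Here $b_1$ is a form on $Y_H\times X_*(T)$ and $b_2$ is a form on $X_*(S)\times Y$. So $e+\{s,t\}_b$ is invariant exactly when $b$ extends both $b_1$ and $b_2$. These two forms are compatible with pull-back along morphisms of pairs $(H,G)$.

*Step 3: both forms equal $b_Q$.* Suppose first that $H=G_{sc}$. The two actions of $E$ define an $H$-structure $x_*\sigma=\tilde x\sigma\tilde x^{-1}$, where $\tilde x\in E$ lies over $x$. It is normalized by (K2), and by Step 2 its level is $b_1$.

On $Y\times Y$ this level describes the commutator of $E_T$. For a cocycle $\{u,v\}_c$, the commutator is $\{u,v\}_c-\{v,u\}_c=\{u,v\}_{b_Q}$. The level is $W$-invariant, so (1) gives $b_1=b_Q$ on all of $Y\times X_*(T)$. For general $H$, the homomorphism $f$ lifts to $H_{sc}\to G_{sc}$, and $b_1=b_Q$ follows by pull-back.

For the pair $(G_{sc},G_{sc})$, the form $b_2$ is also the level of conjugation, so it equals $b_Q$. Now use the morphisms of pairs
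$$(G_{sc},G_{sc})\to(G_{ad},G_{sc})\leftarrow(H,G_{sc})\to(H,G).$$
Since $Y$ has finite index in $X_*(T_{ad})$, we obtain $b_2=b_Q$ for each of them in turn. ∎

Proposition 2 and Theorem 1 together classify the normalized equivariant torsors on $G$.

**Theorem 2.** *Let $k$ be any field and let $f$ be full. The torsor $\tilde{\mathcal P}_b$ is the pull-back of an $H$-equivariant torsor on $G$ if and only if $b$ is $W$-invariant and satisfies* (EV$^+$). *The isomorphism classes of such torsors then form a principal homogeneous space under $N$.*

**Proof.** By Lemma 2, we are looking for normalized torsors of level $b$. Suppose one exists, with quadratic form $Q$. Then $b$ is $W$-invariant. It agrees with $b_Q$ on $Y\times X_*(T)$ by Theorem 1, and $C_Q\neq\emptyset$ by Proposition 2. So (EV$^+$) holds by Lemma 3.

Conversely, let $b$ be $W$-invariant and satisfy (EV$^+$). Then $Q(y)=\frac12b(y,y)$ is an integral $W$-invariant quadratic form on $Y$. By (1), $b$ satisfies (3) for this $Q$, and it does so for no other. By Lemma 3 and Proposition 2 there are torsors with quadratic form $Q$, and their classes form a coset of $N$. By Theorem 1, each of them has exactly one $H$-structure of level $b$. Any isomorphism between two of them respects these structures, by uniqueness. ∎

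## 5. Descent to G: the holomorphic case

In this section and the next, $k=\mathbb C$. We write $[\mathcal P]$ for the Dixmier–Douady class of $r(\mathcal P)$.

**Lemma 4.** *The map $\mathcal P\mapsto[\mathcal P]$ identifies $H^1(G,\mathcal K_2)$ with the kernel of $H^3(G,\mathbb Z)\to H^3(T,\mathbb Z)$.*

**Proof.** For $G=SL(2)$, Lemma 2 shows that $q^*[E_Q]$ is $2Q(\check\alpha)$ times a generator of $H^3(S^2\times S^1,\mathbb Z)$. The map $S^2\times S^1\to SU(2)$ has degree $\pm2$, so $[E_Q]$ is $Q(\check\alpha)$ times a generator.

For any simply connected group, restrict to a long root subgroup $SL(2)$ in each simple factor. This is an isomorphism on $W$-invariant quadratic forms, and also on $H^3$ [P-S, §4.4]. So $Q\mapsto[E_Q]$ is an isomorphism onto $H^3(G_{sc},\mathbb Z)$.

Let $\mathcal H$ be the Zariski sheaf associated with $V\mapsto H^2(V,\mathbb Z)$. By Bloch and Ogus [B-O], $H^0(V,\mathcal H)$ is $H^2(V,\mathbb Z)$ modulo divisor classes. Moreover $H^1(V,\mathcal H)$ is the group of classes in $H^3(V,\mathbb Z)$ which vanish on some non-empty Zariski open set. The map $\mathcal P\mapsto[\mathcal P]$ is induced by the map $\mathcal K_2\to\mathcal H$ which sends symbols to cup products, up to a universal sign.

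Every non-empty Zariski open subset of a torus contains a translate of the maximal compact subgroup. Hence $H^0(T,\mathcal H)=\wedge^2X^*(T)$ and $H^1(T,\mathcal H)=0$. Restricting to the big cell then shows that $H^1(G,\mathcal H)$ is the kernel in the statement.

Since $G_{sc}$ is $2$-connected and $\mathrm{Pic}(G_{sc}\times V)=\mathrm{Pic}(V)$, the Künneth formula and the first part of the proof give (K2) for $\mathcal H$. The proofs of Propositions 1 and 2 therefore apply to $\mathcal H$, with $k^*$ replaced by the trivial group. They give $H^1(G,\mathcal H)=(\bigcup C_Q)/\mathrm{Alt}$, compatibly with $\mathcal K_2\to\mathcal H$. As $\mathrm{Ext}(\pi_1G,\mathbb C^*)=0$, the lemma follows. ∎

**Theorem 3.** *(a) For any $f$, the $H$-equivariant holomorphic gerbes on $G$ are classified by $H^3_H(G,\mathbb Z)$. This group is the direct sum of $H^3(BH,\mathbb Z)$, of $\wedge^3X^*(G)$, and of the group of normalized equivariant torsors, which $r$ embeds.*

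*(b) If $f$ is full, the following are equivalent:*

1. *the class of $\tilde{\mathcal C}_b$ in $H^3_H(\tilde G,\mathbb Z)$ is a pull-back from $G$;*
2. *$\tilde{\mathcal C}_b$, with its $0$-connection, is the pull-back of an $H$-equivariant holomorphic gerbe with $0$-connection on $G$;*
3. *$b$ is $W$-invariant and satisfies* (EV$^+$).

*When they hold, exactly $|\mathrm{Tors}\,\pi_1H|\cdot|\mathrm{Tors}\wedge^2\pi_1G|$ classes of equivariant holomorphic gerbes on $G$ pull back to the gerbe underlying $\tilde{\mathcal C}_b$.*

**Proof.** (a) The manifolds $H^p\times G$ are Stein. Integration over a maximal compact subgroup of $H$ is an $H$-invariant functional on holomorphic functions, so it contracts the complex of holomorphic cochains. Thus $H^i(H^\bullet\times G,\mathcal O)=0$ for $i>0$, and the exponential sequence gives the first assertion.

Let $\xi\in H^3_H(G,\mathbb Z)$. Restriction to the fixed point $1$ splits off $H^3(BH,\mathbb Z)$, so assume that $\xi$ vanishes there. Rationally, $H^3(G)=\wedge^3X^*(G)\oplus H^3(G_{sc})$, and the second summand restricts to zero on $T$. As $X^*(G)$ is a direct summand of $X^*(T)$, we get $\xi|_T\in\wedge^3X^*(G)$. Characters of $G$ are invariant functions, so their cup products split off $\wedge^3X^*(G)$.

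We may now assume that $\xi|_T=0$. By Lemma 4, $\xi|_G=[\mathcal P]$ for a unique $\mathcal P$; let $Q$ be its quadratic form. The restriction of $\xi$ to $H^3_S(T,\mathbb Z)$ is an element $b$ of $X^*(S)\otimes X^*(T)$. We call it the level of $\xi$, choosing the sign so that it agrees with the level of a torsor.

Consider the Serre spectral sequence over the simply connected space $BH$. It shows that the classes which vanish at $1$ and in $H^3(G,\mathbb Z)$ are the cup products in
$$H^2(BH)\otimes H^1(G)=X^*(H)\otimes X^*(G).$$
Such a class is determined by its level. If $H$ or $G$ is semisimple and simply connected, this group is zero and Theorem 1 gives $\mathcal P$ an $H$-structure. Its class must then be $\xi$.

In general, pull back to the pairs $(H_{sc},G)$ and $(H,G_{sc})$. The special case shows that $b$ satisfies (3). So $\mathcal P$ has an $H$-structure of level $b$, and its class differs from $\xi$ by a cup product of level zero. Thus it equals $\xi$. Finally, $r$ is injective because $\xi$ determines both $\mathcal P$ and $b$.

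(b) Theorem 2 gives (3)⇒(2), and (2)⇒(1) is clear. Suppose that $q^*\xi$ is the class of $\tilde{\mathcal C}_b$. Restricting to $H^3_S(T,\mathbb Z)$, we see that $\xi$ has no component in $\wedge^3X^*(G)$ and that its torsor component has level $b$. Lemma 2 and Theorem 2 give (3).

For the count, the torsor component ranges over a coset of $N=\mathrm{Ext}(\wedge^2\pi_1G,\mathbb Z)$. The component in $H^3(BH,\mathbb Z)=\mathrm{Ext}(\pi_1H,\mathbb Z)$ is arbitrary. Indeed it is given by a central extension of $H$ by $\mathbb C^*$, which splits over $B_H$ and so gives a trivial equivariant gerbe on $\tilde G$. ∎

## 6. The 1-connection

Extend $b_Q$ to the invariant symmetric form on $\mathfrak g$ whose kernel contains the center. Put $\theta_g=g^{-1}dg$ and $\bar\theta_g=dg\,g^{-1}$. A bilinear form is applied to vector valued $1$-forms by the rule
$$b(\theta,\theta')(v,w)=b(\theta(v),\theta'(w))-b(\theta(w),\theta'(v)).$$
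We use the following forms from [A-M-M]:
$$\eta=\tfrac1{12}b_Q(\theta,[\theta,\theta]),\qquad \rho(g,g')=\tfrac12b_Q(\theta_g,\bar\theta_{g'}),$$
$$\varpi(x,g)=\tfrac12b_Q(\mathrm{Ad}_g\theta_x,\theta_x)+\tfrac12b_Q(\theta_x,\theta_g+\bar\theta_g).$$
The Maurer–Cartan equations and the formula $\theta_{gg'}=\mathrm{Ad}_{g'}^{-1}\theta_g+\theta_{g'}$ give

$$\begin{gathered}\rho(g,g')+\rho(gg',g'')=\rho(g,g'g'')+\rho(g',g''),\qquad \rho(x,x^{-1})=0,\\ \eta(gg')=\eta(g)+\eta(g')-d\rho(g,g'),\qquad \varpi(x,g)=\rho(x,g)+\rho(xg,x^{-1}).\end{gathered}\tag{4}$$

Call a form $\omega$ on a group *primitive* if $\omega(gg')=\omega(g)+\omega(g')$. A primitive form of degree at least $2$ is zero. To see this, evaluate the identity at $(g,1)$ on one vector tangent to the second factor and on others tangent to the first.

**Lemma 5.** *The extension $E$ has a unique curving with $F(\tilde x\tilde x')=F(\tilde x)+F(\tilde x')+\rho(x,x')$. It satisfies $dF=-\eta$.*

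**Proof.** Since $G_{sc}$ is affine, the curvings form a non-empty affine space under $\Omega^2(G_{sc})$. As $d\log$ kills $K_2(\mathbb C)$, left and right multiplication give a rational action of $G_{sc}\times G_{sc}$ on this space. By complete reducibility there is a fixed point $F$.

The form $F(\tilde x\tilde x')-F(\tilde x)-F(\tilde x')$ is invariant under $(x,x')\mapsto(g_1xg_2^{-1},g_2x'g_3^{-1})$. So it has constant, $\mathrm{Ad}$-invariant coefficients in the coframe $(\theta_x,\bar\theta_{x'})$. Invariant bilinear forms on a semisimple Lie algebra are symmetric. Hence it equals $b'(\theta_x,\bar\theta_{x'})$ for an invariant symmetric form $b'$.

Applying $F$ to the relation $\tilde u\tilde v=\tilde v\tilde u+\{u,v\}_{b_Q}$ in $E_T$ gives $2b'=b_Q$. Finally, $dF+\eta$ is primitive by (4), and so is the difference of two solutions. ∎

Let $(\mathcal P,\tau)$ and $c$ be as in Proposition 2. The form $\frac12b_Q-c$ on $Y\times X_*(T)$ vanishes on the pairs $(y,y)$. So it extends to a rational alternating form $A$ on $X_*(T)$, which we fix.

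**Theorem 4.** *(a) The torsor $\mathcal P$ has a unique curving such that, for $\sigma\in\mathcal P_g$,*

$$F(\tilde x\sigma)=F(\tilde x)+F(\sigma)+\rho(x,g),\qquad F(\tau(t))=\tfrac12A(\theta_t,\theta_t).\tag{5}$$

*It satisfies $dF=-\eta$, and it is invariant under every normalized $H$-structure, for any $f$.*

*(b) Let $f$ be full and let $b$ be any $W$-invariant form. Put $Q(y)=\frac12b(y,y)$, which may be half-integral. Take the local sections $x_i$ of §2 with values in $G_{sc}$, and write points of $\tilde G$ locally as $(x_i,p_i)$. Then*
$$\tilde F(\tau_i)=\varpi(x_i,p_i)$$
*defines an $H$-invariant curving of $\tilde{\mathcal P}_b$ with $d\tilde F=-q^*\eta$. If $\mathcal P$ has level $b$, then under the isomorphism given by $\tau$ we have $q^*F=\tilde F+\frac12A(\theta_\kappa,\theta_\kappa)$.*

**Proof.** (a) By (2) and Lemma 5, the form $F(\hat u)-\frac12A(\theta_u,\theta_u)$ on $T_{sc}$ is primitive, hence zero. Define a curving of $\mathcal P|_T$ by the second formula in (5). Then
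$$F(\hat u\tau(t))=\tfrac12A(\theta_u+\theta_t,\theta_u+\theta_t)+c(\theta_u,\theta_t)=F(\hat u)+F(\tau(t))+\rho(u,t).$$
By the first identity in (4), the first formula in (5) therefore defines a curving of $\mathcal P=E\times^{E_T}\mathcal P|_T$. It satisfies (5), and it is clearly unique.

Let $Z$ be the connected center of $G$, and work on the étale cover $G_{sc}\times Z\to G$. There we have
$$F(\tilde x\tau(z))=F(\tilde x)+\tfrac12A(\theta_z,\theta_z),$$
which gives $dF=-\eta$. By (K2) we have $\tau(z)\tilde x=\tilde x\tau(z)$. So Lemma 5 also gives $F(\sigma\tilde x)=F(\sigma)+F(\tilde x)+\rho(g,x)$. Combining this with (4) and (5), we get

$$F(\tilde x\sigma\tilde x^{-1})=F(\sigma)+\varpi(x,g).\tag{6}$$

The group $H(\mathbb C)$ is generated by $S(\mathbb C)$ and the image of $H_{sc}(\mathbb C)$. By Theorem 1 the latter acts by conjugation, so it preserves $F$ by (6). For $s\in S(\mathbb C)$, choose $u\in T_{sc}(\mathbb C)$ lying over $f(s)$, and put $a=s_*-u_*$. By (K2),
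$$a(xt)=a(t)=\{s,t\}_b-\{u,t\}_{b_Q}.$$
As $s$ and $u$ are constant, $d\log a=0$. So $s$ preserves $F$.

(b) Suppose first that $\mathcal P$ has level $b$. By (K1), $E$ has a unique pointed section $n\mapsto\hat n$ over $U$. This section is multiplicative, and the extension of $\tau$ to $B$ is $\tau(nt)=\hat n\tau(t)$. The Lie algebra of $U$ is orthogonal to that of $B$. So $F(\hat n)$ is primitive, hence zero, and $F(\tau(p))=\frac12A(\theta_{\bar p},\theta_{\bar p})$.

Since $\tau_i=x_{i*}\tau(p_i)$, formula (6) gives $F(\tau_i)=\varpi(x_i,p_i)+\frac12A(\theta_\kappa,\theta_\kappa)$. The last term is a closed invariant form on $\tilde G$, so all the assertions follow in this case.

For general $b$, the form $2b$ satisfies (EV$^+$). The gluing of the forms $\varpi(x_i,p_i)$, their invariance and the formula for $d\tilde F$ are identities linear in $b$. They hold for $2b$, hence for $b$. ∎

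We compare this with the conjecture at the end of [Br1, §3]. Let $K\subset G_{sc}$ be the usual compact form. The conjecture concerns the *core* of $\tilde G$, formed by the points $(x,t)$ with $x\in K$ and $t$ in the compact torus of $T$. The gluing of $\tilde F$ is an identity of forms on $G_{sc}\times B_{sc}\times B$, so on the core we may use smooth sections $x_i$ with values in $K$.

Let $\theta=\theta_{x_i}$, let $\theta_{\mathfrak t}$ be its component in $\mathfrak t$, and let $\xi$ be a local logarithm of $t$. Then
$$\varpi(x_i,t)=b_Q(d\theta_{\mathfrak t},\xi)+\tfrac12b_Q(\mathrm{Ad}_t\theta,\theta)-d\,b_Q(\theta_{\mathfrak t},\xi).$$
Consider the $1$-forms $(2\pi i)^{-1}b_Q(\theta_{\mathfrak t},\xi)$. When $i$ changes, they change by minus the connection forms of the Deligne bundles. When $\xi$ changes by $2\pi i\lambda$, they change by the hermitian connection form of $L(b(\cdot,\lambda))$. So they are the gauge transformation between the two presentations of $\tilde{\mathcal C}_b$ in [Br1], and this transformation removes the last term.

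The two remaining terms are $-F_\alpha$ and $-\beta$, in the notation of [Br1]. Thus $F_\alpha+\beta$, multiplied by $-(2\pi i)^{-1}$, extends to a holomorphic $1$-connection on $\tilde G$ whose $3$-curvature comes from the Cartan form. This is the conjecture, except that [Br1] writes $2\beta$. With our conventions, the coefficient $1$ is the one which yields the Cartan form.

We finish with gerbe data on $G$. Fix root subgroups $x_{\pm\alpha}$ for the simple roots. Let $\dot s_\alpha\in G_{sc}$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $\dot w$ be the product of these elements along a reduced word for $w$. The open sets $V_w=\dot wU^-TU$ cover $G$. On $V_w$ write $g=\dot w\,n_w^-t_wn_w$, and let $z_{w,\alpha}$ be the coordinate of $n_w^-$ along $-\alpha$.

**Proposition 3.** *The gerbe $r(\mathcal P)$ has gerbe data on the covering $(V_w)$ such that, for $ws_\alpha$ longer than $w$,*
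$$\Lambda_{ws_\alpha,\,w}=\big(z_{w,\alpha},\ \zeta_\alpha(t_w)\big),\qquad \zeta_\alpha=c(\check\alpha,\cdot)\in X^*(T).$$
*Its $1$-connection is $(2\pi i)^{-1}$ times*
$$\tfrac12b_Q\big(\theta_{n_w^-},\mathrm{Ad}_{t_w}\bar\theta_{n_w}\big)+\tfrac12A(\theta_{t_w},\theta_{t_w}).$$

**Proof.** Put $\tau_w=\hat w\,\hat n_w^-\,\tau(t_w)\,\hat n_w$, where $\hat w\in E(\mathbb C)$ lies over $\dot w$. The formula for $F(\tau_w)$ follows from (5) and its right-handed version.

In $SL(2)$ we have $x_{-\alpha}(z)=\dot s_\alpha\,x_{-\alpha}(-1/z)\,\check\alpha(z)\,x_\alpha(1/z)$. Lift this identity to $E$, using the pointed sections over the root subgroups. By (K1), the resulting lift of $\check\alpha(z)$ is $\widehat{\check\alpha(z)}+\{z,\epsilon_\alpha\}$ plus a constant. The map $\mathrm{Hom}(X_*(T),\mathbb C^*)\to\mathrm{Hom}(Y,\mathbb C^*)$ is onto. So we can change $\tau$, without changing $c$ or $F$, to make every $\epsilon_\alpha=1$.

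Substitute this identity in $\tau_w$. By (K1), the pointed sections over unipotent subgroups are compatible with products and conjugation. Then (2) gives
$$\tau_w-\tau_{ws_\alpha}=\{\check\alpha(z_{w,\alpha}),t_w\}_c+\text{constant}.$$
Constants give trivial bundles with connection. ∎

These formulas determine all the $\Lambda_{ww'}$. The tensor product along a gallery from $w$ to $w'$ gives $\Lambda_{ww'}$ on a dense Zariski open set, and a line bundle with connection is determined by such a restriction.

## 7. Discussion of the combinatorial data

Suppose that $f$ comes from a homomorphism $H\to G$ which is an isomorphism on derived groups. If $n\lambda\in Y$ and $n\neq0$, then $\lambda$ also lies in $X_*(S)$, and
$$b(n\lambda,\lambda)=n\,b(\lambda,\lambda)\equiv b(n\lambda,n\lambda)\pmod 2.$$
So (EV) and (EV$^+$) agree for $W$-invariant forms. The existence statement of [Br1] is therefore correct in this case, in particular for $H=G$.

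Let $H=SL(n)$ and $G=SL(n)/\mu_d$, and let $b$ be $\ell$ times the basic form. The lattice $X_*(T)$ is generated by $Y$ and $\lambda=(n/d)\check\omega_1$, where $\check\omega_1$ is the first fundamental coweight. We have $b(d\lambda,\lambda)=\ell(n-1)n/d$. Condition (EV) always holds. But descent fails exactly when $\ell$ is odd, $n$ is even and $n/d$ is odd, in agreement with [G-R].

For $H=G=PGL(2)$ the form $\alpha\otimes\alpha$ satisfies (EV$^+$), but it takes the value $1$ on a generator of $X_*(T)$. So the resulting equivariant torsor does not come from a central extension of $G$ by $\mathcal K_2$.

For $H=Spin(4n)$ and $G=PSO(4n)$ we have $\wedge^2\pi_1G=\mathbb Z/2$. Over $\mathbb C$, each admissible $b$ then has two inequivalent descents.

## Appendix. Non-split groups

Let $G$ and $H$ be arbitrary connected reductive groups over $k$, with $f$ full. Let $k'/k$ be a finite Galois extension which splits them, with group $\Gamma$. This group acts on the lattices through the universal Cartan tori, and it permutes the simple coroots.

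A *$k$-form* of $\tilde{\mathcal P}_b$ is a semilinear action of $\Gamma$ on this equivariant torsor over $k'$, which preserves its natural trivialization along $q^{-1}(1)$. By Lemma 2, every pointed normalized torsor on $G$ pulls back to such a form. A form *descends* if it is isomorphic to one of these pull-backs.

Cup products give examples. Let $\mathcal L$ be an $H$-equivariant principal bundle on the variety of Borel subgroups, under the dual $T^\vee$ of the universal Cartan torus $T$. Push $\mathcal L$ out along $\{\cdot,\kappa\}$, using the canonical symbol $T^\vee\times T\to\mathcal K_2$ over $k'$. The result is a $k$-form of some $\tilde{\mathcal P}_b$.

**Theorem 5.** *A $k$-form of $\tilde{\mathcal P}_b$ descends if and only if $b$ is $W$-invariant, satisfies* (EV$^+$), *and a class in $H^1(\Gamma,C_0)$, defined in the proof, vanishes. The last condition is automatic if $G$ is an inner form of a split group. For a cup product it says that $C_Q$ contains a $\Gamma$-invariant form, where $Q(y)=\frac12b(y,y)$.*

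**Proof.** Consider the pointed normalized torsors $\mathcal P$ over $k'$, equipped with an isomorphism $q^*\mathcal P\simeq\tilde{\mathcal P}_b$ which respects the trivializations along $q^{-1}(1)$. Let $D$ be the set of their isomorphism classes. By Theorem 2, $D$ is non-empty exactly when the first two conditions hold.

By Lemma 2 and Theorem 1, these objects are the pairs $(\mathcal P,\tau)$ of Proposition 2. They have no non-trivial automorphisms, by Lemma 1(c). So a fixed point of $\Gamma$ in $D$ is a descent datum. Pointed torsors on a variety with a rational point, and their isomorphisms, satisfy Galois descent [B-D, §2, Theorem 2.7]. Applying this on $G$, $H\times G$ and $H^2\times G$, we see that the form descends exactly when $D^\Gamma\ne\emptyset$.

If $D$ is non-empty, it is a principal homogeneous space under the corresponding group $D_0$ for the trivial torsor. Proposition 2(a) gives an exact sequence
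$$0\to\mathrm{Hom}(Y,k'^*)\to D_0\to C_0\to0.$$
This sequence does not depend on the choice of $(B,T)$. Indeed two choices are conjugate under $G_{sc}(k')$, and all the objects involved are equivariant under that group. The sequence is therefore $\Gamma$-equivariant.

Since $Y$ is a permutation module, $H^1(\Gamma,\mathrm{Hom}(Y,k'^*))=0$ by Shapiro's lemma and Hilbert's Theorem 90. Hence $D^\Gamma\neq\emptyset$ if and only if the class of $D/\mathrm{Hom}(Y,k'^*)$ in $H^1(\Gamma,C_0)$ vanishes. For an inner form, $\Gamma$ acts trivially on the torsion-free group $C_0$, so $H^1(\Gamma,C_0)=0$.

For a cup product, a point of $\mathcal L$ over $B$ identifies the torsor with $\tilde{\mathcal P}_b$. Another point changes $\tau$ by an element of $\mathrm{Hom}(X_*(T),k'^*)$, which does not affect $c$. So the bijection $D/\mathrm{Hom}(Y,k'^*)\simeq C_Q$ is canonical, and hence $\Gamma$-equivariant. ∎

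The last condition can fail. Take the quasi-split group $H=G=SU(3)$ and $Q(\check\alpha)=1$. An invariant $c$ would satisfy $2c(\check\alpha_1,\check\alpha_2)=-1$, so the cup product does not descend.

## REFERENCES

[A-M-M] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. **48** (1998), 445–495.

[B-D] J-L. Brylinski, P. Deligne, *Central extensions of reductive groups by $K_2$*, Publ. Math. IHES **94** (2001), 5–85.

[B-M-S] K. Becker, M. Murray, D. Stevenson, *The Weyl map and bundle gerbes*, arXiv:1910.07173.

[B-O] S. Bloch, A. Ogus, *Gersten's conjecture and the homology of schemes*, Ann. Sci. École Norm. Sup. **7** (1974), 181–201.

[Br1] J-L. Brylinski, *Gerbes on complex reductive Lie groups*, arXiv:math/0002158.

[Br2] J-L. Brylinski, *Holomorphic gerbes and the Beilinson regulator*, Astérisque **226** (1994), 145–174.

[De] P. Deligne, *Le symbole modéré*, Publ. Math. IHES **73** (1991), 147–181.

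[E-K-L-V] H. Esnault, B. Kahn, M. Levine, E. Viehweg, *The Arason invariant and mod 2 algebraic cycles*, J. Amer. Math. Soc. **11** (1998), 73–118.

[G-R] K. Gawędzki, N. Reis, *Basic gerbe over non-simply connected compact groups*, J. Geom. Phys. **50** (2004), 28–55.

[G-S-W] K. Gawędzki, R. Suszek, K. Waldorf, *Global gauge anomalies in two-dimensional bosonic sigma models*, arXiv:1003.4154.

[Kr] D. Krepski, *Basic equivariant gerbes on non-simply connected compact simple Lie groups*, arXiv:1712.08294.

[Me] E. Meinrenken, *The basic gerbe over a compact simple Lie group*, arXiv:math/0209194.

[N-Q] D. Ni, K. Qi, *An explicit construction of $\mathbb S^1$-gerbes over the stack $[G/G]$*, arXiv:2601.05183.

[P-S] A. Pressley, G. Segal, *Loop groups*, Oxford Univ. Press, 1986.

[Sa] P. Safronov, *Quasi-Hamiltonian reduction via classical Chern–Simons theory*, arXiv:1311.6429.

[To] V. Toledano Laredo, *Positive energy representations of the loop groups of non-simply connected Lie groups*, Comm. Math. Phys. **207** (1999), 307–339.

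[Up] M. Upmeier, *The canonical 2-gerbe of a holomorphic vector bundle*, arXiv:1601.04819.
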